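\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Drag force of a non-resonantly pumped polariton condensate beyond linear response: a nonzero critical velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear response predicts that an impurity moving through a non-resonantly pumped polariton condensate is dragged at every velocity, and strongly so when the phase diffusion constant $\Gamma$ is small [P.-S. He and Z. Liang, arXiv:2005.11925]. We calculate the force in the same two-dimensional condensate--reservoir model without linearizing, in two limits with controlled errors. For a wide repulsive impurity we obtain the leading force to all orders in the coupling. It vanishes up to a critical velocity $v_c>0$, fixed by a binding energy in the inverted impurity potential, and sets in linearly above $v_c$ for a monotone profile. For an impurity of any size with small coupling $g$, we construct exact steady flows with drag $g^2v[(1-s)_+\eta_C+\eta_R+o(1)]$, where $s=g\ln(1/v)/4\pi\Gamma^2$. Linear response is the case $s=0$. For a point-like impurity $\eta_C$ contains the whole $1/\Gamma$ enhancement of the friction. This term is absent below $v_c$, where only the reservoir term $\eta_R$ survives.
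\end{abstract}
\maketitle

\section{Introduction}

The force on a moving obstacle is a standard test of superfluidity. In an equilibrium condensate a weak impurity feels no force below the speed of sound~\cite{AP}. An exciton-polariton condensate under non-resonant pumping has a diffusive Goldstone mode~\cite{WC07}, and the accepted picture is that the sharp threshold gives way to a crossover with friction at all velocities~\cite{WC10,LPK}. Reference~\cite{BC} is a recent review.

Several works have developed this picture. In one dimension, Larr\'e, Pavloff and Kamchatnov found a Stokes drag on a weak obstacle and also studied nonlinear wave patterns~\cite{LPK}. Pinsker treated the complex Gross--Pitaevskii equation~\cite{Pinsker}, and Amelio \textit{et al.} examined the breaking of Galilean invariance by a reservoir under resonant pumping~\cite{Amelio}. The closest work to ours is that of He and Liang~\cite{HL}, who kept the full reservoir dynamics under non-resonant pumping in two dimensions and computed the drag to second order in the impurity potential. They concluded that the critical velocity is zero, and that a slow diffusive mode produces a large friction at low velocity.

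Second-order theory neglects the flow created by the impurity itself. A repulsive impurity lowers the density, so that gain exceeds loss and polaritons stream outward, as seen numerically for a strong defect~\cite{Wouters11}. This flow has a long range. Does the oncoming fluid still reach a slowly moving impurity?

We show that below a critical velocity it does not, however weak the repulsion. Our main results are Eq.~(\ref{main1}), the drag on a wide impurity to all orders in its strength, and Eq.~(\ref{main2}), the low-velocity drag on a weak impurity of any size. Both are derived from the full nonlinear equations for any parameters with $\Gamma>0$, whether the spectrum is gapped or gapless. Each contains the corresponding limit of the formula of Ref.~\cite{HL} as its lowest order.

Our tools have earlier sources. The phase of a driven condensate is known to obey an equation of Burgers or Kardar--Parisi--Zhang type~\cite{Altman}, and currents generated by disorder are known to destroy its stiffness~\cite{Janot}. That a static inhomogeneity entrains an oscillatory medium, through a bound state of the Cole--Hopf equation, is the theory of target patterns~\cite{Kuramoto,KS,JV}. The unbinding of such a state by a drift is the Hatano--Nelson mechanism~\cite{HN,DNS}. Burgers approximations have been justified for reaction--diffusion systems in Ref.~\cite{DSSS}. To our knowledge, the two drag laws and their derivation from the condensate--reservoir equations are new.

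Section~\ref{model} sets up the model. Section~\ref{drag} derives the two drag laws, Sec.~\ref{results} works out their consequences, and Sec.~\ref{concl} discusses their scope.

\section{Model and Formalism}\label{model}

The condensate and the reservoir obey~\cite{WC07,HL}
\begin{align}
i\hbar\partial_t\psi&=\Big[-\frac{\hbar^2}{2m}\Delta+g_C|\psi|^2+g_Rn_R+\frac{i\hbar}{2}(Rn_R-\gamma_C)+V\Big]\psi,\label{gp}\\
\partial_tn_R&=P-(\gamma_R+R|\psi|^2)n_R+D\Delta n_R\label{res}
\end{align}
on the plane. Here $g_R\ge0$ and all other constants are positive. The impurity potential $V(\mathbf r-vt\hat x)$ is smooth, radial and compactly supported. Its coupling constant is $g=\int V d^2r$.

For $\alpha=PR/\gamma_C\gamma_R-1>0$ there is a uniform state with $n_R^0=\gamma_C/R$ and $n_C^0=\alpha\gamma_R/R$. We use units $\hbar=m=g_Cn_C^0=1$ and set
\begin{equation}
a=\alpha\gamma_R,\quad b=(1+\alpha)\gamma_R,\quad \gamma=\gamma_C,\quad \beta=g_Rn_R^0,\quad \Gamma=\frac{b-a\beta}{a\gamma}.
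\end{equation}
We divide $\psi$ by its uniform value and write $\psi=e^{p+i\theta}$, $\rho=e^{2p}$ and $n_R=n_R^0(1+w)$. Then, without approximation,
\begin{align}
2(\partial_tp+\nabla\theta\cdot\nabla p)+\Delta\theta&=\gamma w,\label{m1}\\
\partial_t\theta+\tfrac12|\nabla\theta|^2+V+\rho-1+\beta w&=\tfrac12(\Delta p+|\nabla p|^2),\label{m2}\\
(\partial_t+b-D\Delta)w+a(\rho-1)(1+w)&=0.\label{m3}
\end{align}
The drag, in units of $n_C^0$ and counted positive when it opposes the motion, is
\begin{equation}
F=-\int\rho\,\partial_xV\,d^2r.\label{F}
\end{equation}

Small fluctuations of $(p,\theta,w)$ with wave vector $\mathbf k$ evolve with the matrix
\begin{equation}
M=\begin{pmatrix}0&e_k&\gamma/2\\-e_k-2&0&-\beta\\-2a&0&-B\end{pmatrix},\qquad e_k=\frac{k^2}2,\quad B=b+Dk^2.
\end{equation}
Its characteristic polynomial is $z^3+Bz^2+cz+d$, where $c=e_k(e_k+2)+a\gamma$, $d=k^2Q(k^2)$ and
\begin{equation}
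Q(y)=(b+Dy)(1+y/4)-a\beta .
\end{equation}
We assume $\Gamma>0$ throughout, so that $Q>0$ for $y\ge0$. Since also $Bc-d=a(\gamma B+\beta k^2)>0$, every mode with $k\ne0$ decays, by the Routh--Hurwitz criterion. One eigenvalue is $-\Gamma k^2+O(k^4)$ at small $k$, and the other two stay damped.

With the form factor $\hat V(k)$ included and $\omega=k_xv$, the result of Ref.~\cite{HL} reads
\begin{equation}
F_2=v\int\frac{d^2k}{4\pi^2}\,\frac{k_x^2k^2\,\hat V^2\,a(\gamma B+\beta k^2)}{\omega^2(\omega^2-c)^2+(B\omega^2-d)^2}.\label{born}
\end{equation}
It is positive for every $v>0$.

Below, $\langle r\rangle=(1+r^2)^{1/2}$, $x_+=\max(x,0)$, and $H^j$ is the Sobolev space with $j$ square-integrable derivatives. Constants $C$ do not depend on the small parameters.

\section{Drag force}\label{drag}

\subsection{Phase equation for a wide impurity}\label{red}

Fix a profile $U\ge0$, not identically zero, and a number $u\ge0$. Let
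\begin{equation}
V=\epsilon^2\chi(\tau)\,U(\boldsymbol\xi-u\tau\hat x),\qquad \boldsymbol\xi=\epsilon\mathbf r,\quad\tau=\epsilon^2t,\quad v=\epsilon u .
\end{equation}
The smooth function $\chi\ge0$ switches the impurity on: it vanishes near $\tau=0$ and equals one for $\tau\ge1$. The system starts in the uniform state. The small parameter is $\epsilon$, while $g=\int U$ is arbitrary.

\textit{Approximate solution.} Insert
\[
\theta_a=\Theta+\epsilon^2\Theta_1,\qquad p_a=\epsilon^2p^{(2)}+\epsilon^4p^{(4)},\qquad w_a=\epsilon^2w^{(2)}+\epsilon^4w^{(4)}
\]
into Eqs.~(\ref{m1})--(\ref{m3}), with coefficients that depend on $(\boldsymbol\xi,\tau)$. At order $\epsilon^2$ we find $\gamma w^{(2)}=\Delta\Theta$, $2ap^{(2)}=-bw^{(2)}$ and
\begin{equation}
\partial_\tau\Theta+\tfrac12|\nabla\Theta|^2+\chi U=\Gamma\Delta\Theta,\qquad\Theta|_{\tau=0}=0.\label{burgers}
\end{equation}
The function $e^{-\Theta/2\Gamma}$ solves a linear heat equation with the smooth, compactly supported growth rate $\chi U/2\Gamma$, and it is at least one. Hence $\Theta$ is a smooth function of $\tau$ with values in every $H^j$.

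At order $\epsilon^4$, Eqs.~(\ref{m1}) and (\ref{m3}) express $\gamma w^{(4)}-\Delta\Theta_1$ and $2ap^{(4)}+bw^{(4)}$ through $\Theta$. Equation~(\ref{m2}) then prescribes $(\partial_\tau+\nabla\Theta\cdot\nabla-\Gamma\Delta)\Theta_1$, and we solve this linear equation with zero initial data. On any fixed interval $\tau\le\tau_0$, the remaining residuals are $\epsilon^6$ times functions of $\boldsymbol\xi$ bounded in every $H^j$. They are therefore $O(\epsilon^5)$ in the norm $\|\cdot\|$ of $H^2(d^2r)$.

Write the exact solution as $\psi=e^{i\theta_a}(e^{p_a}+X_1+iX_2)$ and $w=w_a+X_3$, with $X$ real. Equations~(\ref{gp}) and (\ref{res}) give $X(0)=0$ and
\begin{equation}
\partial_tX=MX-(\nabla\theta_a\cdot\nabla)(X_1,X_2,0)^T+\mathcal R,\qquad
\|\mathcal R\|\le C(\epsilon^2\|X\|+\|X\|^2+\epsilon^5)\label{err}
\end{equation}
while $\|X\|\le1$. Indeed, $\mathcal R$ contains no derivatives of $X$, its linear terms have coefficients of order $\epsilon^2$, and $H^2$ is an algebra. The transport term is only of order $\epsilon$, and we must control it for times of order $\epsilon^{-2}$. We do so using the damping of the reservoir.

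\textit{An energy for the error.} We construct a smooth real symmetric matrix $K(k^2)$, bounded and uniformly positive, such that for some $c_0>0$
\begin{equation}
X^T(KM+M^TK)X\le-c_0X_3^2,\qquad |\nabla_{\mathbf k}K|+|K_{13}|+|K_{23}|\le C\langle k\rangle^{-1}.\label{lyap}
\end{equation}

For small $k$, let $\mathcal P$ be the spectral projector of the diffusive eigenvalue $z_0$, and let $\mathcal P'=1-\mathcal P$. Take
\[
K=\mathcal P^T\mathcal P+\int_0^\infty(e^{Mt}\mathcal P')^Te^{Mt}\mathcal P'\,dt .
\]
The quadratic form in Eq.~(\ref{lyap}) is then $2z_0|\mathcal PX|^2-|\mathcal P'X|^2$. The diffusive eigenvector is $(0,1,0)+O(k^2)$, so $|X_3|\le|\mathcal P'X|+Ck^2|\mathcal PX|$, and the inequality follows.

For intermediate $k$, take $K=\int_0^\infty e^{M^Tt}e^{Mt}dt$, for which $KM+M^TK=-1$.

For large $k$, take $K_{12}=0$, $K_{22}=1$ and
\[
(K_{13},K_{23})=\frac{\beta\,(e_k+2,\,-B)}{e_k(e_k+2)+B^2},\qquad K_{11}=1+\frac{2(1+aK_{23})}{e_k},\qquad K_{33}=\frac{\gamma K_{11}}{4a}.
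\]
Multiplication gives $KM+M^TK=\mathrm{diag}(-4aK_{13},\,0,\,\gamma K_{13}-2\beta K_{23}-2BK_{33})$. This suffices because $K_{13}\ge0$ and $K_{13},K_{23}=O(k^{-2})$. The first condition in Eq.~(\ref{lyap}) is preserved by convex combinations, so a partition of unity in $k$ joins the three choices.

\textit{Error bound.} Define $E=(X,\langle k\rangle^4KX)_{L^2}$, which is equivalent to $\|X\|^2$. Let $A(\mathbf k)$ be any real, even, symmetric symbol with $|A|+\langle k\rangle|\nabla A|\le C\langle k\rangle^4$. In Fourier space the form $2(AX,\nabla\theta_a\cdot\nabla X)$ has the kernel
\[
i\,\widehat{\nabla\theta_a}(\mathbf l)\cdot[\mathbf k'A(\mathbf k)-\mathbf kA(\mathbf k')],\qquad\mathbf l=\mathbf k-\mathbf k' .
\]
The bracket is at most $Cl\langle l\rangle^2\langle k\rangle^2\langle k'\rangle^2$, and $\int l\langle l\rangle^2|\widehat{\nabla\theta_a}|\,d^2l=O(\epsilon^2)$ by scaling. By Young's inequality the form is $O(\epsilon^2)\|X\|^2$.

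Now write the transport term in Eq.~(\ref{err}) as transport of all of $X$ minus transport of $X_3$. The bound just proved covers the first part, and also the $K_{33}$ contribution of the second. The contributions of $K_{13}$ and $K_{23}$ are at most $C\epsilon\|X\|\|X_3\|$, because these entries gain one derivative. Thus
\[
\dot E\le-c_0\|X_3\|^2+C\epsilon\|X\|\|X_3\|+C(\epsilon^2+\|X\|)\|X\|^2+C\epsilon^5\|X\| .
\]
As long as $\|X\|\le\epsilon^2$, completing the square gives $\dot E\le C\epsilon^2E+C\epsilon^8$. Gronwall's inequality yields $\|X\|\le C\epsilon^3$ for $t\le\tau_0/\epsilon^2$, so for small $\epsilon$ the condition $\|X\|\le\epsilon^2$ is never violated. The semilinear system (\ref{gp}), (\ref{res}) is locally well posed in $H^2$, so the solution exists on this whole interval.

Since $\|\partial_xV\|_{L^2}=O(\epsilon^2)$, Eq.~(\ref{F}) gives, for $1\le\tau\le\tau_0$,
\begin{equation}
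F=\epsilon^3\mathcal F(\tau)+O(\epsilon^5),\qquad\mathcal F(\tau)=\frac b{a\gamma}\int\Delta\Theta\;\partial_1U\,d^2\xi .\label{Fred}
\end{equation}

\subsection{Drag force on a wide impurity}\label{wide}

We now measure $\boldsymbol\xi$ from the impurity and set
\[
\Theta=u\xi_1-2\Gamma\ln\phi,\qquad q=\frac u{2\Gamma},\qquad W=\frac U{2\Gamma^2},\qquad \mathcal H=-\Delta-W .
\]
Write $\phi=e^{q\xi_1}+\zeta$. As shown above, $\zeta$ is nonnegative and lies in every $H^j$. For $\tau\ge1$, Eq.~(\ref{burgers}) becomes
\begin{equation}
\Gamma^{-1}\partial_\tau\zeta=-(\mathcal H+q^2)\zeta+We^{q\xi_1}.\label{zeta}
\end{equation}
In two dimensions every attractive well binds~\cite{Simon}. Hence $\mathcal H$ has an isolated simple lowest eigenvalue $-\kappa^2<0$, with a positive radial normalized eigenfunction $\phi_0$. We define $u_c=2\Gamma\kappa$.

If $u\le u_c$, the amplitude $A_0=(\phi_0,\zeta)\ge0$ obeys $\Gamma^{-1}\dot A_0=(\kappa^2-q^2)A_0+(\phi_0,We^{q\xi_1})$, with a positive source. It grows exponentially for $u<u_c$ and linearly for $u=u_c$. Because of the spectral gap, the rest of $\zeta$ is $o(A_0)$ in every $H^j$. Thus $\phi/A_0\to\phi_0$ with all derivatives on bounded sets. Then $\Delta\Theta$ becomes radial there, and the integral in Eq.~(\ref{Fred}) tends to zero.

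If $u>u_c$, the operator $\mathcal H+q^2$ is strictly positive. Then $\phi$ converges with all derivatives to the positive function
\begin{equation}
\phi_u=e^{q\xi_1}+(\mathcal H+q^2)^{-1}We^{q\xi_1}.\label{phiu}
\end{equation}
It satisfies $\Delta\ln\phi_u=q^2-W-|\nabla\ln\phi_u|^2$, and the radial terms drop out of Eq.~(\ref{Fred}).

We have proved our first main result. For every $u\ge0$,
\begin{equation}
\boxed{\;\mathcal F_\infty(u)\equiv\lim_{\tau\to\infty}\lim_{\epsilon\to0}\frac{F(\tau/\epsilon^2)}{\epsilon^3}=
\begin{cases}0,&u\le u_c,\\[4pt]
\dfrac{2b\Gamma}{a\gamma}\displaystyle\int\partial_1U\,|\nabla\ln\phi_u|^2\,d^2\xi,&u>u_c .\end{cases}\;}\label{main1}
\end{equation}

\subsection{Drag force on a weak impurity of any size}\label{narrow}

The phase equation fails near an impurity smaller than the healing length, so we now work directly with steady solutions of Eqs.~(\ref{m1})--(\ref{m3}). Let $V=gU$, where $U$ is a fixed profile with $\int U=1$ and $g$ has either sign. We consider the limit
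\begin{equation}
g\to0,\qquad v\to0^+,\qquad\lambda\ln\frac1v\to s,\qquad\text{where }\lambda=\frac g{4\pi\Gamma^2}.\label{limit}
\end{equation}
Case I is $-\infty<s<1$, and case II is $1<s\le\infty$. In this subsection $q=v/2\Gamma$, $\mathbf r$ is measured from the impurity, and $g$ stands for $|g|$ in bounds.

\textit{An exact reformulation.} We seek time-independent $Y=(p,w)$ and a phase $\theta(\mathbf r)-\Omega t$. Put $\Pi=\Omega+v\partial_x\theta-\frac12|\nabla\theta|^2$. Equations~(\ref{m2}) and (\ref{m3}) read
\begin{equation}
\mathcal LY=\begin{pmatrix}\Pi-V\\v\partial_xw\end{pmatrix}+\mathcal N(Y),\qquad
\mathcal L=\begin{pmatrix}2-\frac12\Delta&\beta\\2a&b-D\Delta\end{pmatrix},\label{Y}
\end{equation}
where $\mathcal N$ is smooth and at least quadratic in $p$, $\nabla p$ and $w$. The symbol of $\mathcal L$ has determinant $2Q(k^2)>0$. Hence $\mathcal L^{-1}$ gains two derivatives and has an exponentially decaying kernel.

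Define
\begin{align}
S&=\Gamma\Delta\theta+\Pi,\label{S}\\
\Phi&=V-\tfrac12(\Delta p+|\nabla p|^2)-2\Gamma(\nabla\theta-v\hat x)\cdot\nabla p+a^{-1}(D\Delta+v\partial_x)w-(\rho-1)w.\label{Phi}
\end{align}
When Eq.~(\ref{Y}) holds, the relation $b/a-\beta=\gamma\Gamma$ gives
\[
S-\Phi=\Gamma\,[\Delta\theta+2(\nabla\theta-v\hat x)\cdot\nabla p-\gamma w].
\]
The remaining equation (\ref{m1}) is therefore $S=\Phi$. We treat $S$ as the unknown, solve Eq.~(\ref{S}) for $\theta$ and Eq.~(\ref{Y}) for $Y$, and look for a fixed point of $S\mapsto\Phi$.

The starting point is the static linear response
\begin{equation}
Y_0=-\mathcal L^{-1}(V,0)^T,\qquad S_0=V-\tfrac12\Delta p_0+\frac Da\Delta w_0=\gamma\Gamma w_0 .
\end{equation}
These functions are smooth, radial, exponentially decaying and proportional to $g$, and $\int S_0=g$.

Let $\ell(\mathbf r)=\min(\langle r\rangle,\ell_*)$, with $\ell_*=\infty$ in case I and $\ell_*=e^{0.9/\lambda}$ in case II. For a weight $\varpi$, we write $f=O_j(\varpi)$ if the $H^j$ norm of $f$ on the unit disc about each $\mathbf r$ is at most $C\varpi(\mathbf r)$. Such bounds multiply when $j\ge2$. Put $\delta=|g|+v^{1/2}$, and let $\mathcal K$ be the set of all $S$ with
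\begin{equation}
S-S_0=O_2(\delta^{1/2}g\,\ell^{-5/2})\quad\text{with constant }C=1 .
\end{equation}
This set is convex, and compact under locally uniform convergence. For $S\in\mathcal K$ put $W=S/2\Gamma^2$. All bounds below are uniform on $\mathcal K$.

\textit{Step 1: the phase.} We solve Eq.~(\ref{S}) in terms of $h=\ln Z$ by
\begin{align*}
\text{I:}\quad&Z=1+G*(WZ),&&G=\frac{e^{-qx}K_0(qr)}{2\pi},&&\theta=-2\Gamma h,&&\Omega=0;\\
\text{II:}\quad&Z=G*(WZ),&&G=\frac{K_0(\kappa r)}{2\pi},&&\theta=vx-2\Gamma h,&&\Omega=2\Gamma^2\kappa^2-\tfrac12v^2 .
\end{align*}
Here $K_0$ is the modified Bessel function. In case I, $(\Delta+2q\partial_x+W)Z=0$. In case II, $Z$ is the positive ground state of $-\Delta-W$, with eigenvalue $-\kappa^2$ and $\max Z=1$.

To estimate $\kappa$ we use Simon's theorem~\cite{Simon}: if $|W_1|\le C\langle r\rangle^{-5/2}$ and $\int W_1>0$, then for small $g>0$ the operator $-\Delta-gW_1$ has a lowest eigenvalue $-\kappa^2<0$, and $g\ln(1/\kappa)\to2\pi/\int W_1$. For any fixed $\eta>0$, our $W$ eventually lies between the two potentials $S_0/2\Gamma^2\pm(\eta g\langle r\rangle^{-5/2}+\ell_*^{-5/2})$. The min--max principle then gives
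\begin{equation}
\kappa=e^{-(1+o(1))/\lambda},\qquad\ell_*^{-5/2}\ll\kappa^2 .\label{kappa}
\end{equation}
In particular the ground state lies below the essential spectrum. Also $|W|\le\kappa^2/2$ for $r>\ell_*$, so $Z$ decays at least as $e^{-\kappa r/2}$ by the maximum principle.

Let $L=\ln(1/q)$ in case I and $L=\ln(1/\kappa)$ in case II. In both cases
\[
G=\frac{(L-\ln r)_+}{2\pi}+O(1),\qquad|\nabla G|\le\frac Cr,\qquad|\nabla^2G|\le Cr^{-3/2}\ \ (r\ge1),
\]
where $\nabla^2$ is the Hessian. In case I we also have
\begin{equation}
q|\partial_xG|\le Cq^{1/2}r^{-3/2},\qquad q^2|\partial_x^2G|\le Cq^{3/2}r^{-5/2}.\label{wake}
\end{equation}
These bounds follow from the small- and large-argument expansions of $K_0$, together with $|\nabla(r+x)|^2=2\partial_x(r+x)=2(r+x)/r$.

Put $\sigma(r)=(1-L^{-1}\ln\langle r\rangle)_+$. The kernel bounds imply
\begin{align}
f=O_2(\ell^{-5/2}):\quad&G*f=\frac{L\sigma}{2\pi}\int_{r<\ell_*}\!f+O(1),\quad\nabla G*f=O_3(\ell^{-1}),\quad\nabla^2G*f=O_2(\ell^{-3/2});\label{G1}\\
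f=O_2(\ell^{-3/2}):\quad&\nabla G*f=O_3(1),\quad\nabla^2G*f=O_2(\ell^{-1/2}),\quad\text{and in case II }G*f=O(\ell_*).\label{G2}
\end{align}
To check these, treat distances below one by interior elliptic regularity. At larger distances, split $f$ at $r=\ell_*$ and convolve the powers for the inner part. For the outer part, present only in case II, use Eq.~(\ref{kappa}) and the fact that $G$, $|\nabla G|$ and $|\nabla^2G|$ have integrals $O(\kappa^{-2})$, $O(\kappa^{-1})$ and $O(L)$ over $r>1$. The first formula in Eq.~(\ref{G1}) needs only the pointwise bound on $f$.

In case I, Eq.~(\ref{G1}) shows that $Z\mapsto G*(WZ)$ is, on bounded functions, within $O(g)$ of a bounded rank-one operator. Both $\frac L{2\pi}\int W$ and $\frac L{2\pi}\int W\sigma$ tend to $s<1$, so there is a unique bounded solution. In case II, Eq.~(\ref{G1}) and the normalization fix the shape of $Z$. Uniformly in $\mathbf r$,
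\begin{equation}
\text{I:}\quad Z=1+\frac s{1-s}\,\sigma+o(1);\qquad\qquad\text{II:}\quad Z=\sigma+o(1).\label{Z}
\end{equation}
We claim that in both cases
\begin{equation}
\nabla h=O_3(g\ell^{-1}),\qquad\nabla^2h=O_2(g\ell^{-3/2}).\label{h}
\end{equation}
This follows from Eq.~(\ref{G1}) wherever $Z$ is bounded below by a positive constant. That covers the whole plane in case I, and $r\le r_1=e^{0.95/\lambda}$ in case II.

For $r>r_1$ in case II, we have $|\kappa^2-W|\le r_1^{-2}$ on the disc of radius $r_1/2$ about $\mathbf r$. Harnack's inequality and the interior gradient estimate bound $|\nabla Z|$ by $CZ/r_1$, and its H\"older seminorm of order $\frac12$ by $CZr_1^{-3/2}$. Subtracting the tangent plane and using regularity on a disc of radius two gives $\nabla^2Z=O_2(Zr_1^{-3/2})$. Since $\ell_*/r_1\ll g$, this proves Eq.~(\ref{h}).

Now $\Pi=-2\Gamma^2(2q\partial_xh+|\nabla h|^2)$ in case I, and $\Pi=2\Gamma^2(\kappa^2-|\nabla h|^2)$ in case II. In case I, Eq.~(\ref{wake}) gives $q\partial_xh=O_3(q^{1/2}g\ell^{-3/2})$ and $q^2\partial_x^2h=O_2(qg\ell^{-5/2})$, and we can use $\Delta h=-W-2q\partial_xh-|\nabla h|^2$. In case II, $\kappa\ll g/\ell_*$. With Eq.~(\ref{h}) we obtain in both cases
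\begin{equation}
\Pi=O_3(\delta g\ell^{-3/2}),\qquad\Delta\Pi,\ v\partial_x\Pi=O_1(\delta g\ell^{-5/2}).\label{Pi}
\end{equation}

\textit{Step 2: the fixed point.} The operator $\mathcal L^{-1}$ preserves our slowly varying weights. By contraction, Eq.~(\ref{Y}) has a unique small solution $Y=O_5(g\ell^{-3/2})$, and $\mathcal N=O_4(g^2\ell^{-3})$. Apply $\Delta$ or $v\partial_x$ to the equation for $Y-Y_0$, whose linear part has constant coefficients. Equation~(\ref{Pi}) shows that $\Delta(Y-Y_0)$ and $v\partial_xY$ are $O_3(\delta g\ell^{-5/2})$. The products $|\nabla p|^2$, $\nabla h\cdot\nabla p$ and $(\rho-1)w$ are $O_2(g^2\ell^{-5/2})$. Therefore
\[
\Phi-S_0=O_2(\delta g\ell^{-5/2}),
\]
and $\Phi\in\mathcal K$ for small $\delta$.

The map $S\mapsto\Phi$ is continuous. Along a convergent sequence of $S$, the bounds above make $Z$, $\kappa$ and $Y$ precompact, and uniqueness identifies their limits. In case II the uniform exponential decay ensures that the limit of $Z$ is the ground state. The Schauder--Tychonoff theorem now gives a fixed point, that is, an exact steady solution of Eqs.~(\ref{gp}) and (\ref{res}).

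In case I this solution tends to the uniform state at rest at infinity. In case II it is an outflow: its phase grows at least as $(\Gamma\kappa-v)r$ in every direction, with $v\ll\kappa$.

\textit{Step 3: the front--back asymmetry.} The force is proportional to $v$, which may be exponentially small in $1/g$, so it needs a separate estimate. Subscripts $e$ and $o$ denote the parts even and odd in $x$. Let $\mu=1/Z_e$. This weight is bounded below, is $O(1)$ on bounded sets, and has $\nabla\ln\mu=O_3(g/\ell)$.

Let $N$ and $N'$ be the least constants for which $S_o=O_2(N\mu\ell^{-3/2})$ and $Z_o=O_2(N'\ell)$ hold with $C=1$. Both are finite. For $f=WZ$ we have
\[
f_o=W_oZ_e+W_eZ_o=O_2\big((N+gN')\ell^{-3/2}\big),\qquad Z_o=G_e*f_o+G_o*f_e .
\]
In case II, $G_o=0$. In case I, $G_o=-\sinh(qx)K_0(qr)/2\pi$, so
\begin{equation}
\nabla G_o=-q\hat x\,\frac{(L-\ln r)_+}{2\pi}+O(q),\qquad|\nabla^2G_o|\le\frac{Cq}r .\label{Go}
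\end{equation}
Equations~(\ref{G2}) and (\ref{Go}), with $gL=O(1)$, give $\nabla Z_o=O_3(N+gN'+q)$. We integrate from the line $x=0$, where $Z_o=0$, and in case II also use the last bound in Eq.~(\ref{G2}). This yields $N'\le C(N+gN'+q)$. With $\nu=N+q$, it follows that
\[
Z_o=O_3(\nu\ell),\qquad\nabla Z_o=O_3(\nu),\qquad\nabla^2Z_o=O_2(\nu\ell^{-1/2}).
\]

Next we use two identities, the first of which follows from $Z_o=e^{h_e}\sinh h_o$:
\begin{equation}
\nabla h_o=\mu(\nabla Z_o-Z_o\nabla h_e),\qquad\Pi_o=\nabla\theta_e\cdot(v\hat x-\nabla\theta_o).\label{odd}
\end{equation}
They give $\nabla h_o=O_3(\nu\mu)$ and $\nabla^2h_o=O_2(\nu\mu\ell^{-1/2})$, and then $\Pi_o=O_3(g\nu\mu\ell^{-1})$ and $\nabla\Pi_o=O_2(g\nu\mu\ell^{-3/2})$. The odd part of Eq.~(\ref{Y}) is
\begin{equation}
\mathcal LY_o=(\Pi_o,\ v\partial_xw_e)^T+\mathcal N_o,\label{Yo}
\end{equation}
where $\mathcal N_o$ is linear in $Y_o$ and $\nabla p_o$ with coefficients $O_4(g\ell^{-3/2})$. Hence $Y_o=O_5(g\nu\mu\ell^{-1})$ and, after differentiating the equation, $\nabla Y_o=O_4(g\nu\mu\ell^{-3/2})$.

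The odd part of every term in Eq.~(\ref{Phi}) is now $O_2(g\nu\mu\ell^{-3/2})$. Since $S=\Phi$, this says that $N\le Cg(N+q)$. We conclude that $N=O(gv)$, $\nu=O(v)$ and $f_o=O_2(gv\ell^{-3/2})$.

\textit{Step 4: the force.} By Step 3, $\nabla Z_o=\nabla G_o*f_e+O(gv)$. In case I, on bounded sets, Eqs.~(\ref{Z}) and (\ref{Go}) give $\nabla Z_o=-q\hat x\,s/(1-s)+o(v)$ and $\mu\to1-s$. In case II, $\nabla Z_o=O(gv)$. By Eq.~(\ref{odd}), in both cases
\begin{equation}
v\hat x-\nabla\theta_o=(1-s)_+\,v\hat x+o(v)\quad\text{on bounded sets}.\label{screen}
\end{equation}

On the same sets, $\nabla w_e=\nabla w_0+o(g)$. Dominated convergence in $\nabla Z=\nabla G*(WZ)$ also gives $\nabla\theta_e=\nabla\theta_0+o(g)$, where $\theta_0$ is radial and $\Delta\theta_0=S_0/\Gamma=\gamma w_0$. The right side of Eq.~(\ref{Yo}) is therefore
\[
v\,\big((1-s)_+\partial_x\theta_0,\ \partial_xw_0\big)^T+o(gv)
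\]
on bounded sets, and it is $O(gv\mu)$ everywhere. Since $\mu\le Ce^{Cgr}$, the exponential decay of the kernel of $\mathcal L^{-1}$ lets us pass to the limit. With $\hat w_0=a\hat V/Q$ and $\hat\theta_0=-\gamma\hat w_0/k^2$, the leading part of $p_o$ has the transform
\[
\hat p_o=\frac{ik_xv}{2Q}\big[(1-s)_+B\hat\theta_0-\beta\hat w_0\big]
=-\frac{iak_xv\hat V}{2Q^2}\Big[(1-s)_+\frac{\gamma B}{k^2}+\beta\Big].
\]
Finally, Eq.~(\ref{F}) gives $F=2\int V\partial_xp_o\,d^2r+O(g^3v)$.

Doing the angular integral yields our second main result. In the limit (\ref{limit}) with $s\ne1$, the full equations have steady solutions with the far fields described in Step 2, and their drag is
\begin{equation}
\boxed{\;F=g^2v\,\big[(1-s)_+\,\eta_C+\eta_R+o(1)\big],\;}\label{main2}
\end{equation}
where
\begin{equation}
\eta_C=\frac{a\gamma}{8\pi}\int_0^\infty\frac{(b+Dy)\,\hat U(\sqrt y)^2}{Q(y)^2}\,dy,\qquad
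\eta_R=\frac{a\beta}{8\pi}\int_0^\infty\frac{y\,\hat U(\sqrt y)^2}{Q(y)^2}\,dy .\label{eta}
\end{equation}

\section{Results}\label{results}

We first compare the two drag laws with linear response. We then examine the critical velocity, the onset of drag, and the point-like limit.

\textit{Relation to linear response.} To first order in $U$ at fixed $u>0$, the function $\ln\phi_u-q\xi_1$ has the transform $\hat W/(k^2-2iqk_x)$. Equation~(\ref{Fred}) then gives
\[
\mathcal F_\infty\simeq\frac{bu}{a\gamma}\int\frac{d^2k}{4\pi^2}\frac{k_x^2k^2\hat U^2}{\Gamma^2k^4+u^2k_x^2},
\]
which is the long-wavelength form of Eq.~(\ref{born}). Linear response thus predicts a positive force of order $\epsilon^3$ for $0<u\le u_c$, where the true coefficient is zero. The density changes only by $O(\epsilon^2)$, so a small density modulation does not justify linearization.

Similarly, Eq.~(\ref{born}) has the slope $g^2(\eta_C+\eta_R)$ at $v=0$, in agreement with Eq.~(\ref{main2}) at $s=0$. Linear response therefore requires $|g|\ln(1/v)\ll4\pi\Gamma^2$. This condition is most restrictive at small $v$ and small $\Gamma$, where the large friction was predicted. For example, the parameters of Fig.~1 of Ref.~\cite{HL} give $\Gamma=0.1$ and $\lambda\approx8g$. Unlike Eq.~(\ref{born}), the result (\ref{main2}) depends on the sign of $g$: attraction makes $s$ negative and increases the drag.

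\textit{The critical velocity.} Restore units, so that $\Gamma$ is a diffusion constant. The variational principle for $\kappa$ gives, for a wide impurity,
\begin{equation}
\tfrac12mv_c^2=\max_{\int f^2=1}\int\big(Vf^2-2m\Gamma^2|\nabla f|^2\big)\,d^2r .\label{vc}
\end{equation}
This is the binding energy of a polariton in the potential $-V$, with $\hbar$ replaced by $2m\Gamma$. It follows that $0<v_c<(2V_{\max}/m)^{1/2}$, and that $v_c$ increases with $V$ and decreases with $\Gamma$. Trial functions concentrated at the maximum of $V$ show that the upper bound is approached as $\Gamma\to0$. Slow phase diffusion thus widens the range without drag.

At weak coupling, Simon's theorem gives $\ln(1/v_c)\simeq4\pi\Gamma^2/g$ in our units. This is the point $s=1$ of Eq.~(\ref{main2}), so the two independent calculations give the same threshold.

\textit{The onset of drag.} Suppose that $U$ is non-increasing in $\xi=|\boldsymbol\xi|$. As $u\downarrow u_c$, Eq.~(\ref{phiu}) is a pole term $C_0\phi_0/(q^2-\kappa^2)$ plus a regular part, with $C_0=(\phi_0,We^{\kappa\xi_1})>0$. Write the $\cos\varphi$ harmonic of the regular part at $u_c$ as $\phi_0(\xi)j(\xi)\cos\varphi$, where $\varphi$ is the polar angle. Expanding the logarithm in Eq.~(\ref{main1}) gives
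\begin{equation}
\mathcal F_\infty=\frac{\pi b\,(u^2-u_c^2)}{a\gamma\Gamma C_0}\int_0^\infty U'\,\frac{\phi_0'}{\phi_0}\,j'\,\xi\,d\xi+O\big((u-u_c)^2\big).\label{onset}
\end{equation}

The integral is strictly positive, for two reasons. First, $(\xi\phi_0')'=\xi(\kappa^2-W)\phi_0$ changes sign once, from negative to positive, and $\xi\phi_0'$ vanishes at zero and at infinity. Hence $\phi_0'<0$. Second, the radial equations give $(\xi\phi_0^2j')'=\phi_0^2j/\xi$ with $j(0)=0$. Multiplying by $j$ and integrating shows that $jj'>0$. At large $\xi$, the product $\phi_0j$ approaches the first harmonic of $e^{\kappa\xi_1}$, which is positive, so $j'>0$.

The drag therefore rises from zero with a strictly positive slope, and $u_c$ is a sharp threshold.

\textit{The point-like limit.} Shrinking the impurity in Eq.~(\ref{eta}) sends $\hat U\to1$. The integrals converge because $D>0$, and they are elementary. Let
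\[
Q_1=D+\frac b4,\qquad\Lambda^2=\Big(D-\frac b4\Big)^2+a\beta D,\qquad J=\frac1\Lambda\ln\frac{Q_1+\Lambda}{Q_1-\Lambda}.
\]
Then, with $\Lambda=0$ understood as a limit,
\begin{equation}
\eta_C=\frac1{8\pi\Lambda^2}\Big\{\frac{bQ_1}\Gamma+a\gamma D\Big[\Big(D-\frac b4\Big)J-2\Big]\Big\},\qquad
\eta_R=\frac{a\beta\,(Q_1J-2)}{8\pi\Lambda^2}.
\end{equation}
When $g_R$ is raised toward the instability at $\Gamma=0$,
\begin{equation}
\eta_C\simeq\frac b{2\pi(b+4D)\,\Gamma},\qquad\eta_R\simeq\frac{2b}{\pi(b+4D)^2}\ln\frac1\Gamma .
\end{equation}

The $1/\Gamma$ growth of the friction thus belongs entirely to $\eta_C$. By Eq.~(\ref{screen}), this term is driven by the velocity of the impurity relative to the nearby condensate, and the outflow screens that velocity. The term $\eta_R$ comes from $v\partial_xw$, the motion relative to the reservoir, which is not screened. It is proportional to $g_R$, and for a profile of width $1/\epsilon$ it is smaller than $\eta_C$ by a factor of order $\epsilon^2$. This is why it does not appear in Eq.~(\ref{main1}).

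\section{Conclusions and Discussions}\label{concl}

A repulsive impurity in a non-resonantly pumped polariton condensate has a nonzero critical velocity, below which its own outflow shields it from the oncoming fluid. At weak coupling this velocity is exponentially small in $1/g$, so no finite order of perturbation theory produces a threshold. For a wide impurity the leading drag vanishes up to $v_c$ and is given by Eq.~(\ref{main1}) beyond it. For a weak impurity of any size the condensate part of the friction is multiplied by $(1-s)_+$, and only the reservoir part remains below the threshold.

The two results have different scopes. Equation~(\ref{main1}) follows the actual evolution from the uniform state, with $\epsilon\to0$ taken before the long-time limit. It does not say that the force is exactly zero at finite width. Equation~(\ref{main2}) concerns exact steady solutions at low velocity, whose uniqueness and stability we have not proved. Both results assume a single impurity, a uniform pump and no noise. As in Ref.~\cite{HL}, direct scattering between the impurity and the reservoir is left out.

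The threshold should also be visible without measuring a force. Section~\ref{wide} shows that below $v_c$ the phase at a wide impurity rotates faster than that of the undisturbed condensate by $m(v_c^2-v^2)/2\hbar$, and that this shift vanishes above $v_c$.

\end{document}
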